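\documentclass[oneside,11pt]{article}
\usepackage{amssymb,amsthm,amsmath,enumerate,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cl}[theorem]{Claim}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\val}{\operatorname{val}}
\newcommand{\nn}{\overline N}
\newcommand{\Ex}{\mathbb E}

\begin{document}
\title{Sharp median-type conditions for graph tiling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Piguet and Saumell proved that Koml\'os's degree condition for $xn$ disjoint copies of a graph~$H$ only has to hold for a certain fraction of the $n$ vertices. They asked whether their error terms must grow with~$n$. We show that errors of order $1/x$ suffice, that this order is best possible in general, and that cliques need no error term. We also determine, up to $O(n^{1-\beta})$, how many disjoint copies of a complete multipartite graph are forced by $m$ vertices of degree at least~$\delta$, for all $m$ and~$\delta$. In particular, the fraction in their theorem can often be lowered.
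\end{abstract}

\section{Introduction and Results}\label{sec:intro}

Many theorems in extremal graph theory describe the degrees that force a graph to contain many disjoint copies of a fixed subgraph. Here we consider conditions which concern only some of the vertices.

\begin{definition}[Tiling, tiling number]
An \emph{$H$-tiling} in $G$ is a family of vertex-disjoint copies of~$H$, called \emph{tiles}. The \emph{tiling number} $\nu(G)$ is the largest size of such a family.
\end{definition}

Throughout, $r\ge2$ and $H$ is a graph on $h$ vertices with a proper $r$-colouring whose classes have sizes $\ell_1\ge\dots\ge\ell_r>0$.

Hajnal and Szemer\'edi~\cite{HS} showed that every graph on $rk$ vertices with minimum degree at least $(r-1)k$ contains $k$ disjoint copies of~$K_r$. For general~$H$, Koml\'os~\cite{Kom} proved that minimum degree $(r-2+x\ell_r)\frac n{r-1}$ forces $\nu(G)\ge(x-o(1))n$. For almost perfect tilings, Shokoufandeh and Zhao~\cite{SZ} reduced the number of uncovered vertices to a constant, and Gao, Guo, Wang and Zhang~\cite{GGWZ} extended this to an Ore-type condition. Hyde, Liu and Treglown~\cite{HLT} gave an asymptotic degree sequence version of Koml\'os's theorem. All of these results restrict the degrees throughout the graph. The following one allows a linear number of vertices to be isolated.

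\begin{theorem}[Piguet and Saumell~\cite{PS}]\label{thm:PS}
Let $x\in(0,1/h)$ and $\eta>0$, and let $n$ be large. If an $n$-vertex graph $G$ has at least $(1+\eta)(r-2+xh)\frac n{r-1}$ vertices of degree at least $(1+\eta)(r-2+x\ell_r)\frac n{r-1}$, then $\nu(G)\ge xn$.
\end{theorem}

Piguet and Saumell showed that some error term is needed. They asked which additive errors suffice, and in particular whether these depend on~$n$. Our main result answers this question. Put $\theta:=1/(3\ell_1^r)$.

\begin{theorem}\label{thm:main}
There is $C=C(H)$ such that the following holds for all positive integers $n,k,m,\delta$ with $k\ge n^{1-\theta}$,
\[
\delta\ge\frac{(r-2)n+k\ell_r}{r-1}+\frac{Cn}k\quad\text{and}\quad
m\ge\max\bigl\{kh,\ (r-2)(n-\delta)+k(\ell_{r-1}+\ell_r)\bigr\}+\frac{Cn}k\,.
\]
Every $n$-vertex graph with at least $m$ vertices of degree at least $\delta$ has an $H$-tiling of size~$k$.
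\end{theorem}

For $k=xn$ both errors equal $C/x$. If $H$ is complete $r$-partite and $\ell_r\ge2$, neither of them can have smaller order (see Section~\ref{sec:final}).

The theorem also improves the main term. By the bound on $\delta$, the maximum above is at most
\[
\max\Bigl\{xh,\ \frac{r-2+x((r-1)\ell_{r-1}+\ell_r)}{r-1}\Bigr\}\,n\ \le\ \frac{r-2+xh}{r-1}\,n\,,
\]
and the last inequality is strict whenever $\ell_1>\ell_{r-1}$. For instance, if $H=K_{4,1,1}$ and $x=1/12$, then about $5n/8$ vertices of large degree suffice, instead of $3n/4$.

For cliques we obtain an exact statement for all $n$ and $k$, which extends the Hajnal--Szemer\'edi theorem.

\begin{theorem}\label{thm:clique}
If $H=K_r$, then Theorem~\ref{thm:main} holds with $C=0$ and for every $k\ge1$.
\end{theorem}

Finally, we consider arbitrary integers $0\le m\le n$ and $0\le\delta<n$. Let $t_H(n,m,\delta)$ be the least tiling number of an $n$-vertex graph with at least $m$ vertices of degree at least~$\delta$. Write $D:=n-\delta$ and $\lambda_j:=\ell_{j+1}+\dots+\ell_r$, and define
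\[
\kappa:=\max\Bigl\{0,\ \min_{0\le j\le r-2}\min\Bigl\{\frac{\max(m,\delta)-jD}{\lambda_j},\ \frac{\min(m,\delta)-jD}{\lambda_{j+1}}\Bigr\}\Bigr\}.
\]
As $\lambda_j$ is convex in $j$, only $j=0$ and $j=r-2$ matter.

\begin{theorem}\label{thm:all}
There is $\beta=\beta(H)>0$ such that $t_H(n,m,\delta)\ge\kappa-O(n^{1-\beta})$ for all $n,m,\delta$. If $H$ is complete $r$-partite, then $t_H(n,m,\delta)\le\kappa+1$.
\end{theorem}

The upper bound comes from two constructions, which generalise those in~\cite{Kom,PS}. Fix $j\le r-2$, and note that a copy of a complete $r$-partite graph meets an independent set in at most one colour class.
\begin{itemize}
\item Let $\mu:=\min(m,\delta)$. Take the complete multipartite graph with one part of size $n-\mu$, $j$ parts of size $D$, and $\mu-jD$ singleton parts. Every tile uses at least $\lambda_{j+1}$ singletons.
\item Let $\mu:=\max(m,\delta+1)$. Take a clique on $\mu-jD$ vertices and $n-\mu$ isolated vertices, and add $j$ independent sets of size $D$, each joined to all vertices outside it. The formerly isolated vertices lie in no $K_r$, so every tile has at least $\lambda_j$ vertices in the clique.
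\end{itemize}
Both graphs have at least $m$ vertices of degree at least~$\delta$. If $\mu<jD$, we shrink the $j$ sets to total size~$\mu$, and the graphs become $(r-1)$-colourable. This proves the upper bound.

In the range $m\ge\delta$, Theorem~\ref{thm:main} improves the lower bound to $\kappa-O(n/\kappa)$, provided that $\kappa\ge2n^{1-\theta}$. Theorem~\ref{thm:clique} and the constructions give $t_{K_r}(n,m,\delta)=\lfloor\kappa\rfloor$ whenever $m>\delta$. One might hope that the error is bounded whenever $\kappa$ is linear in~$n$. This is false: in Section~\ref{sec:final} we give an example with $m<\delta$ and an error of order at least~$\sqrt n$.

As in~\cite{PS}, we use LP-duality and greedily chosen cliques of small weight. Fractional covers were used to prove stability by Hladk\'y, Hu and Piguet~\cite{HHP}. Enlarging a tiling inside a blow-up goes back to Koml\'os~\cite{Kom}, and a related sampling of tiles is used by Lin and Yang~\cite{LY}. Our main new tool is Proposition~\ref{prop:cover}, a form of duality which loses only $O(n/k)$ vertices. The proof of Theorem~\ref{thm:clique} builds on the method of Kierstead and Kostochka~\cite{KK}.

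\section{Notation and Preliminaries}

Adding edges to $H$ only makes our lower bounds harder to prove, so from now on $H=K_{\ell_1,\dots,\ell_r}$. We write $V:=V(G)$ and $\nn(v):=V\setminus N(v)$. Thus a vertex counts as its own non-neighbour, and $v$ has degree at least $\delta$ if and only if $|\nn(v)|\le D$. For a function $c$ on $V$, let $c(X):=\sum_{v\in X}c(v)$. Unless stated otherwise, a \emph{$j$-clique} is an ordered tuple of $j$ pairwise adjacent vertices. The \emph{weight} of an $r$-clique $(v_1,\dots,v_r)$ is $\sum_i\ell_ic(v_i)$.

\subsection{Boxes and hypergraph matchings}

The first lemma underlies a theorem of Erd\H os~\cite{Erd64}. It follows by applying Jensen's inequality once in each coordinate.

\begin{lem}\label{lem:box}
Let $\mathcal E$ be an event of probability $p$ in a product of $q$ finite probability spaces. Sample $t$ points from each factor, all independently. With probability at least $p^{t^q}$, all $t^q$ tuples formed by these points belong to~$\mathcal E$.

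In particular, if $|V|=n$, the set $\mathcal E\subseteq V^q$ has density $p$, and $np^{\ell_1^q}$ is sufficiently large, then $\mathcal E$ contains a product of $q$ disjoint sets of size~$\ell_1$.
\end{lem}

\begin{lem}[Molloy and Reed~\cite{MR}, in the form stated in~\cite{EGJ}]\label{lem:MR}
Let $0<\gamma<1$, and let $\Delta$ be large in terms of $\gamma$ and $h$. The edges of an $h$-uniform hypergraph with degrees at most $\Delta$ and codegrees at most $\Delta^{1-\gamma}$ can be split into at most $\Delta+\Delta^{1-\gamma/h}\log^5\Delta$ matchings.
\end{lem}

\subsection{Covers}

\begin{definition}[Unit, closed set, value]
Fix a maximum $H$-tiling of $G$. A \emph{unit} is the vertex set of a tile or a single uncovered vertex. A set $X$ is \emph{closed} if it is a union of units, and then $\val(X)$ is the number of tiles in~$X$.
\end{definition}

\begin{definition}[Earning]
Given $k$, $\eps$ and $c:V\to[0,1]$, the \emph{earning} $e(v)$ of a vertex $v$ is the largest $z\ge0$ with the following property, or $0$ if there is none. For some $i$, there are at least $\eps kn^{r-2}$ $r$-cliques with $v_i=v$ and $\ell_iz+\sum_{j\ne i}\ell_jc(v_j)\le1$.
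\end{definition}

Theorem~\ref{thm:main} rests on the next proposition, which needs no degree condition.

\begin{prop}\label{prop:cover}
For every $\eps\in(0,1)$ there is $M$ such that the following holds. Let $n\ge M$ and $n^{1-\theta}\le k\le n/h$. Let $G$ be an $n$-vertex graph with $\nu(G)<k$, and fix a maximum tiling. Then there are a function $c:V\to[0,1]$, a set $R$ with $|R|\le\eps k$, and a closed set $X_0$ with $|X_0|\le Mn/k$ such that:
\begin{enumerate}[(i)]
\item $c(T)=\val(T)$ for every unit $T$;
\item at most $\eps k^2n^{r-2}$ of the $r$-cliques avoiding $R$ have weight less than $1-\eps$;
\item if $X$ is a closed set of at most $h^3$ vertices avoiding $X_0$, and $Y\subseteq X$, then
\[\nu(G[X\setminus Y])+e(Y)\le\val(X)+\eps\,.\]
\end{enumerate}
\end{prop}

Theorem~\ref{thm:all} rests on its fractional version.

\begin{prop}\label{prop:frac}
Let $G$ be an $n$-vertex graph with at least $m$ vertices of degree at least $\delta$, and let $k$ be an integer with $1\le k\le\kappa$. If $c:V\to[0,\infty)$ gives every $r$-clique weight at least $1$, then $c(V)\ge k$.
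\end{prop}

\section{Proof of Theorem~\ref{thm:main}}

We first outline the argument. In a counterexample, the function $c$ from Proposition~\ref{prop:cover} is close to a step function. Each step forces some large sets of vertices with almost equal neighbourhoods. Using these sets we assign a value to every vertex, including the atypical ones, and the values add up to at least~$k$. Some unit therefore receives more than its share, which contradicts~(iii).

Suppose that the theorem fails, and take a sequence of counterexamples with $C\to\infty$. Then $n\to\infty$. All asymptotic notation refers to this sequence and is uniform over the vertices, and we pass to subsequences freely.

Let $L$ be the set of vertices of degree at least $\delta$. Put $L_j:=L$ for $j\le r-2$ and $L_{r-1}:=V$. The number $E:=\lfloor\min\{Cn/k,\sqrt n\}\rfloor$ satisfies $n/k=o(E)$ and $E=o(k)$. By the hypothesis and the convexity of $\lambda_j$,
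\begin{equation}\label{eq:hyp}
|\nn(v)|\le D\quad(v\in L),\qquad |L_j|\ge jD+k\lambda_j+E\quad(0\le j\le r-1).
\end{equation}
From now on we use only~\eqref{eq:hyp}. If $D<k\ell_{r-1}$, raise $D$ to $k\ell_{r-1}$; the inequality for $j=0$ then implies all the others. Next, delete vertices outside $L$ for as long as~\eqref{eq:hyp} stays true. If none remain, continue with vertices of~$L$. In the end either $V\ne L$ and the inequality for $j=r-1$ is tight, or $V=L$ and some inequality is tight. In both cases
\begin{equation}\label{eq:norm}
|V\setminus L|\le D-k\qquad\text{and}\qquad D=\Theta(n).
\end{equation}
We still have $k\ge n^{1-\theta}$ and $n/k=o(E)$. We may assume that either $k=\Theta(n)$ or $k=o(n)$.

Apply Proposition~\ref{prop:cover} with $\eps\to0$ so slowly that $|X_0|=o(E)$. Order the vertices by $c$, and let $U_j$ consist of the $k\lambda_j$ heaviest ones. Put $n_i:=n$ for $i\le r-2$ and $n_{r-1}=n_r:=k$. By~\eqref{eq:hyp}, the number of common neighbours in $L_{i-1}$ of any $(i-1)$-clique in $L$ is
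\begin{equation}\label{eq:greedy}
\text{at least }k\lambda_{i-1},\quad\text{and at least }D+k\lambda_i\text{ if }i\le r-2.
\end{equation}

\begin{cl}\label{cl:step}
There are constants $0=\alpha_0\le\alpha_1\le\dots\le\alpha_r$ with $\sum_i\ell_i\alpha_i=1$ such that $\sum_v|c(v)-\bar c(v)|=o(k)$, where $\bar c$ equals $\alpha_i$ on $U_{i-1}\setminus U_i$ and $0$ outside $U_0$.
\end{cl}

\begin{proof}
Let $\tau\to0$ with $\eps=o(\tau^r)$. Let $U_i'$ be $U_{i-1}$ without its $\lceil\tau k\rceil$ lightest vertices, and let $a_i$ be the largest value of $c$ outside~$U_i'$. Build an $r$-clique by successively choosing $v_i\in L_{i-1}\setminus(U_i'\cup R)$. By~\eqref{eq:greedy} there are $\Omega(\tau n_i)$ choices for~$v_i$. Hence (ii) gives $\sum_i\ell_ia_i\ge1-\eps$.

We may assume that $a_i\to\alpha_i$. All but $o(k)$ vertices of $U_{i-1}\setminus U_i$ satisfy $c\ge a_i$, so $\sum_v\max\{\bar c(v)-c(v),0\}=o(k)$. On the other hand, $\bar c(V)=k\sum_i\ell_i\alpha_i\ge k>c(V)$ by~(i). The claim follows.
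\end{proof}

Enlarge $R$, keeping $|R|=o(k)$, so that $c=\bar c+o(1)$ outside~$R$. Let $W_i:=\{v\notin R:\bar c(v)\le\alpha_i\}$. Call a $j$-clique \emph{light} if $v_i\in L_{i-1}\cap W_i$ for all $i\le j$. By~\eqref{eq:greedy},
\begin{equation}\label{eq:light}
\text{every $(i-1)$-clique in $L$ has $\Omega(n_i)$ common neighbours in $L_{i-1}\cap W_i$.}
\end{equation}
In particular, there are $\Omega(n_1\cdots n_j)$ light $j$-cliques.

Call $j\in\{0,\dots,r-1\}$ a \emph{jump} if $\alpha_j<\alpha_{j+1}$, and let $J$ be the largest jump. For a jump $j$, put $V_j:=L_j\cap W_j=L_j\setminus(U_j\cup R)$, so that $|V_j|\ge jD-o(k)$. For a light $j$-clique $Q$, let $d(Q)$ be the number of its common neighbours in~$V_j$. By~\eqref{eq:light}, $Q$ and any such neighbour extend to $\Omega(n_{j+2}\cdots n_r)$ $r$-cliques which avoid $R$ and have weight at most $1-(\alpha_{j+1}-\alpha_j)+o(1)$. So (ii) gives
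\begin{equation}\label{eq:sumd}
\sum_Qd(Q)=o(n_1\cdots n_{j+1}).
\end{equation}
If $j\le r-3$ and $k=o(n)$, then~\eqref{eq:greedy} gives $d(Q)=\Omega(n)$ for all $Q$, contradicting~\eqref{eq:sumd}. Therefore
\begin{equation}\label{eq:jump}
\text{if some jump is at most $r-3$, then $k=\Theta(n)$.}
\end{equation}
In particular, $n_{j+1}=\Theta(k)$ for every jump~$j$.

\begin{cl}\label{cl:cores}
There are disjoint sets $A_1,\dots,A_J$ and subsets $B_i\subseteq A_i\cap L$ such that:
\begin{enumerate}[(a)]
\item $A_i\subseteq W_i$ and $|A_i|=D-o(k)$;
\item for each jump $j$, the set $A_1\cup\dots\cup A_j$ lies in $V_j$ and misses only $o(k)$ vertices of $V_j$;
\item $|B_i|=(1-o(1))|A_i\cap L|$, and $|\nn(v)\triangle A_i|=o(k)$ for all $v\in B_i$.
\end{enumerate}
\end{cl}

\begin{proof}
Let $\tau\to0$ sufficiently slowly. Call a light $J$-clique \emph{tight} if $d(v_1,\dots,v_j)\le\tau k$ for every jump~$j$. We show that almost all light $J$-cliques are tight. By~\eqref{eq:sumd}, only $o(n_1\cdots n_J)$ of them fail the condition for $j=J$. Now let $j<J$ be a jump, and let $d(Q)>\tau k$. The common neighbours of $Q$ in $L$ lie in $V_j\cup U_j\cup R$, so there are $O(d(Q)/\tau)$ of them. By~\eqref{eq:jump}, $Q$ has $O(d(Q)n_{j+2}\cdots n_J/\tau)$ extensions to a light $J$-clique. By~\eqref{eq:sumd}, these add up to $o(n_1\cdots n_J)$.

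A \emph{replacement} of $v_i$ in a light $J$-clique is a vertex which keeps the tuple a light clique when substituted for~$v_i$. Substituting a random replacement preserves the uniform distribution on light $J$-cliques. So we can fix a tight clique $(v_1,\dots,v_J)$ such that, for each $i$, almost all replacements of $v_i$ again give a tight clique.

For any tight clique and any jump $j$, the sets $\nn(v_1),\dots,\nn(v_j)$ have size at most $D$ and cover all but $o(k)$ vertices of~$V_j$. As $|V_j|\ge jD-o(k)$, up to $o(k)$ vertices these sets have size $D$ and partition~$V_j$. Let $A_i$ consist of the vertices of $\nn(v_i)$ which lie in no other $\nn(v_{i'})$ and lie in $V_j$ for all jumps $j\ge i$. The first such jump has $\alpha_j=\alpha_i$, so $A_i\subseteq W_i$. This gives (a) and~(b).

Every vertex of $A_i\cap L$ is a replacement of $v_i$. Conversely, replacements lie in $V_J\setminus\bigcup_{i'\ne i}\nn(v_{i'})$, which equals $A_i$ up to $o(k)$ vertices. Also $|A_i\cap L|\ge k-o(k)$ by~\eqref{eq:norm}. Let $B_i$ consist of the vertices of $A_i\cap L$ which give tight cliques. Applying the previous paragraph to these cliques, with $j=J$, yields~(c).
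\end{proof}

By~\eqref{eq:norm}, every $B_i$ has size $\Omega(k)$, and all but at most one have size $\Omega(n)$. If $i\le j\le r-2$ for a jump $j$, then $A_i\subseteq L$, and so $|B_i|=D-o(n)$.

Let $d_i(v):=|N(v)\cap B_i|/|B_i|$. Fix a constant $0<\gamma\le1/4$, which in the case $k=\Theta(n)$ also satisfies $\gamma\le k/(4n)$.

\begin{cl}\label{cl:earn}
Let $j$ be a jump, and let $v\in L_j$ satisfy $d_i(v)\ge\gamma$ for all $i\le j$. Then $e(v)\ge\alpha_{j+1}-o(1)$.
\end{cl}

\begin{proof}
By (c), there are $\Omega(|B_1|\cdots|B_j|)$ cliques $(v_1,\dots,v_j)$ with $v_i\in B_i\cap N(v)$. Put $v_{j+1}:=v$ and extend them using~\eqref{eq:light}. For $j=r-1$ we obtain $\Omega(kn^{r-2})$ $r$-cliques. For $j\le r-2$ we obtain $\Omega(n^jn_{j+2}\cdots n_r)$, which is again $\Omega(kn^{r-2})$. In all of them, $c(v_i)\le\alpha_i+o(1)$ for $i\ne j+1$.
\end{proof}

Let $j$ be a jump. By (a) and (b), $|V_j|\le jD+o(k)$, so~\eqref{eq:hyp} gives $|U_j\setminus L_j|=o(k)$. For $i\le j$, the set $U_j$ avoids $A_i$, so each vertex of $B_i$ has only $o(k)$ non-neighbours in~$U_j$. Hence Claim~\ref{cl:earn} applies to all but $o(k)$ vertices of~$U_j$. It follows that there is a closed set $R'\supseteq R\cup X_0$ of size $o(k)$ such that
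\begin{equation}\label{eq:good}
e(v)\ge\bar c(v)-o(1)\quad\text{and}\quad \bar c(T)=\val(T)+o(1)
\end{equation}
for all vertices $v$ and units $T$ outside~$R'$. Delete $R'$ from each $B_i$ and redefine $d_i$ accordingly. Claim~\ref{cl:cores} remains true, and hence so does Claim~\ref{cl:earn}.

\begin{cl}\label{cl:count}
For each jump $j$, at least $k\lambda_j+E-O(n/k)$ vertices $v$ have one of the following properties.
\begin{enumerate}[(A)]
\item $e(v)\ge\alpha_{j+1}-o(1)$.
\item For every set $F$ of at most $h^2$ vertices, there is a copy of $H$ through $v$ whose other vertices avoid $F\cup R'$ and have total $\bar c$-value at most $1-\alpha_{j+1}$.
\end{enumerate}
\end{cl}

\begin{proof}
Let $w(v):=1-\sum_{i\le j}(1-d_i(v))$. Then $w(v)\le1$, and $w(v)\le d_i(v)$ for $i\le j$. Since $B_i\subseteq L$, we have $w(L_j)\ge|L_j|-jD\ge k\lambda_j+E$. The vertices with fewer than $2h^2$ neighbours in one of $B_1,\dots,B_j$ contribute at most $O(n/k)$ to this sum. So it suffices to treat a vertex $v\in L_j$ with $w(v)>0$ and with at least $2h^2$ neighbours in each of these sets.

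By Claim~\ref{cl:earn} we may assume that $d_i(v)<\gamma$ for some $i\le j$. As $w(v)>0$, we have $d_{i'}(v)>1-\gamma$ for all other $i'\le j$. Given $F$, choose $\ell_i$ neighbours of $v$ in $B_i\setminus F$. Then choose $\ell_{i'}$ neighbours of $v$ in each other $B_{i'}\setminus F$, so that we get a complete $j$-partite graph~$P$. This is possible by~(c). All but $o(k)$ vertices outside $A:=A_1\cup\dots\cup A_j$ are common neighbours of~$P$.

\emph{Case 1: $j=r-1$.} Complete $P$ by a last class consisting of $v$ and $\ell_r-1$ further common neighbours of $P$ in $U_{r-1}\setminus(F\cup R')$. This gives~(B).

\emph{Case 2: $j\le r-2$ and $|\nn(v)\setminus A_i|\le k/2$.} Take a $j$-clique in $P$; it has only $o(k)$ common neighbours in~$A$. Extend it successively by vertices $v_t\in L_{t-1}\setminus(U_t\cup F\cup R')$, for $t=j+1,\dots,r$, which are adjacent to $v$ and to all of~$P$. By~\eqref{eq:greedy} there are at least $k/2-o(k)$ choices in each step. By~\eqref{eq:jump}, the tuples $(v_{j+1},\dots,v_r)$ have density $\Omega(n^{-2\theta})$ in $V^{r-j}$. So Lemma~\ref{lem:box} provides the remaining $r-j$ classes of a copy of~$H$. Replacing one vertex of class $j+1$ by $v$ gives~(B).

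\emph{Case 3: $j\le r-2$ and $|\nn(v)\setminus A_i|>k/2$.} Every $u\in L$ with $d_i(u)<\gamma$ satisfies
\begin{equation}\label{eq:out}
|\nn(u)\setminus A_i|\le D-(1-\gamma)|B_i|\le\gamma D+o(n).
\end{equation}
Applying this to $v$ and recalling the choice of $\gamma$, we see that $k=o(n)$. Hence $j=r-2$ by~\eqref{eq:jump}.

The vertex $v$ has at least $|A_i|-(D-k/2)=k/2-o(k)$ neighbours $u\in A_i\subseteq L$. By (c) we have $d_i(A_i)=o(k)$, so all but $o(k)$ of these neighbours satisfy~\eqref{eq:out}. Take such a neighbour as $v_i$, and put $v_{r-1}:=v$. Complete an $r$-clique by choosing $v_{i'}\in B_{i'}$ for the other $i'\le r-2$, and then $v_r\notin A\cup R$. Since $n-|A|\ge D-o(n)$, each of these $r-2$ steps allows at least $(1-2\gamma)D-o(n)$ choices. We obtain $\Omega(kn^{r-2})$ cliques, which show~(A).
\end{proof}

For $v\notin X_0$, let $\hat c(v)$ be the largest $\alpha_{j+1}$ such that $j$ is a jump for which $v$ satisfies (A) or~(B). Put $\hat c(v):=0$ if there is no such jump or if $v\in X_0$. As $|X_0|+O(n/k)=o(E)$, Claim~\ref{cl:count} gives
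\[
\hat c(V)\ge\sum_{j=0}^{r-1}(\alpha_{j+1}-\alpha_j)k\lambda_j=k>\nu(G).
\]
So some unit $T$ outside $X_0$ has $\hat c(T)>\val(T)$. The function $\hat c$ takes its values in a fixed finite set, so in fact $\hat c(T)\ge\val(T)+\sigma$ for a constant $\sigma>0$.

Consider the vertices $v\in T$ whose value $\hat c(v)$ comes from~(B). For each of them in turn choose a copy of $H$ as in (B), where $F$ consists of $T$ and the earlier copies. Suppose that we choose $g$ copies in all. Let $X$ be the union of $T$ and all units meeting these copies, and let $Y$ be the part of $X$ outside the copies. Then $|X|\le h^3$, and $X\setminus T$ avoids~$R'$. By (A), (B) and~\eqref{eq:good},
\[
g+e(Y)\ge\hat c(T)+\bar c(X\setminus T)-o(1)\ge\val(X)+\sigma-o(1).
\]
This contradicts (iii) and proves Theorem~\ref{thm:main}.\qed

\section{Proof of Proposition~\ref{prop:cover}}

We show that a random sample of units can be covered, since otherwise the tiling could be enlarged. Averaging over the samples then produces~$c$.

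Let $n$ be large, and note that $n/k=o(k)$. Fix a closed set $Z$ of exactly $hk$ vertices which contains all tiles, and let $W:=V\setminus Z$. Put $\eps_1:=\eps/(4rh)$. Call a vertex \emph{rich} if its neighbourhood in $W$ contains at least $\eps_1kn^{r-2}$ $(r-1)$-cliques. Call a closed set $X$ \emph{augmenting} if it contains $g$ disjoint copies of $H$ and $g'\ell_r$ further rich vertices, where $g+g'>\val(X)$.

\begin{cl}\label{cl:aug}
For every fixed $b$, some set of $O(n/k)$ vertices meets all augmenting sets of size at most~$b$.
\end{cl}

\begin{proof}
It suffices to show that there are no $N_0:=\lceil2\ell_rn/(\eps_1k)\rceil$ disjoint such sets. Suppose that there are. In each of them, replace the tiles by the $g$ copies of $H$ and reserve the $g'\ell_r$ rich vertices.

As long as at least $N_0$ reserved vertices remain, pick $N_0$ of them and form a new tile as follows. Only $o(k)$ vertices lie in the augmenting sets or in new tiles. So the neighbourhood of each picked vertex contains at least $\eps_1kn^{r-2}/2$ $(r-1)$-cliques of $W$ which avoid those vertices. A random element of $V^{r-1}$ is thus such a clique for at least $\ell_r$ picked vertices on average. By convexity, some $\ell_r$ picked vertices share at least $N_0^{-\ell_r}n^{r-1}$ such cliques. As $N_0=O(n^\theta)$, Lemma~\ref{lem:box} extends these $\ell_r$ vertices to a copy of~$H$.

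At the end, the tiling has grown by more than $N_0-N_0/\ell_r\ge0$ tiles, which is a contradiction.
\end{proof}

A \emph{gadget} is a pair $(X,Y)$, where $X$ is closed, $|X|\le h^3$ and $\emptyset\ne Y\subseteq X$. Its \emph{price} is $\val(X)-\nu(G[X\setminus Y])\ge0$. A \emph{pricing} of the gadget is a function $Y\to[0,\infty)$ whose sum is the price. We regard a unit $T$ as the gadget $(T,T)$. A function $c$ satisfying (i) is then the same as a pricing of every unit.

Consider a list of gadgets $(X_s,Y_s)$ with pricings $y_s$. Its \emph{defect} is the maximum of $0$ and the following numbers:
\begin{itemize}
\item $1/\ell_r-y_s(v)$, for rich $v\in Y_s$;
\item $1-\sum_i\ell_iy_{s_i}(v_i)$, for distinct $s_1,\dots,s_r$ and $r$-cliques with $v_i\in Y_{s_i}$.
\end{itemize}
The defect lies in $[0,1]$ and is a convex, $h$-Lipschitz function of the pricings in the maximum norm. A list is \emph{coverable} if it has pricings of defect~$0$. A random gadget $(X,Y)$ is \emph{$M_0$-spread} if every vertex lies in $X$ with probability at most $k/(M_0n)$.

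\begin{cl}\label{cl:sample}
For all $q$ and $\eta>0$ there is $M_0$ such that, for large $n$, any $q$ independent $M_0$-spread gadgets form a coverable list with probability at least $1-\eta$.
\end{cl}

\begin{proof}
Number the vertices within each set~$Y$. The \emph{pattern} of a list records the sizes $|Y_s|$, the prices $p_s$, the rich vertices, and the adjacencies between different members of the list. There is a bounded number $P$ of patterns, and coverability depends only on the pattern.

For a non-coverable pattern, Farkas' lemma gives non-negative integers $f_K$, $f_v$ and $w_s$, indexed by the cliques $K$ in the definition of the defect, the rich vertices, and the members of the list. They satisfy
\[
\sum_Kf_K+\sum_vf_v>\sum_sw_sp_s\qquad\text{and}\qquad \ell_rf_v+\sum_{i=1}^r\ \sum_{K:\,v_i=v}\ell_if_K\le w_s\quad(v\in Y_s),
\]
where $f_v:=0$ if $v$ is not rich. Fix such integers for every non-coverable pattern, and let $t$ bound all the~$w_s$.

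Suppose that some non-coverable pattern has probability at least $\eta/P$. Sample $t$ gadgets for each position. By Lemma~\ref{lem:box}, with probability at least $(\eta/P)^{t^q}$ all $t^q$ resulting lists have this pattern. The probability that two of the sampled gadgets intersect, or that one meets the set from Claim~\ref{cl:aug} for $b=qth^3$, is $O(1/M_0)$. So for large $M_0$ we can fix an outcome in which all the lists have this pattern and there are no such intersections.

Take $w_s$ of the gadgets in position $s$, for every $s$, and let $X$ be the union of their closed sets. Outside their sets $Y$ we find $\val(X)-\sum_sw_sp_s$ disjoint copies of~$H$. The sets $Y$ contain $w_s$ clones of each vertex of $Y_s$, and clones of adjacent vertices from different positions are adjacent. So they contain $\sum_Kf_K$ disjoint copies of $H$ and $\ell_r\sum_vf_v$ further rich vertices. Hence $X$ is augmenting, which is a contradiction.
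\end{proof}

Let $\pi$ be the distribution of the unit containing a random vertex, where the vertex is uniform in $Z$ with probability $1/2$ and uniform in $V$ otherwise. A given vertex lies in this unit with probability at most $1/k$. So $\pi$ is $M_0$-spread for every fixed $M_0$ and large~$n$.

\begin{cl}\label{cl:minimax}
For every $\eta>0$ there is $M_0$ such that, for large $n$, there are a function $c$ satisfying~(i) and a pricing $y_\Gamma$ of each gadget $\Gamma$ with the following property. Let $\mu$ be any $M_0$-spread distribution, and let $\Gamma\sim\mu$ and $T_1,\dots,T_r\sim\pi$ be independent. Then the list $(\Gamma,T_1,\dots,T_r)$, priced by $y_\Gamma$ and $c$, has expected defect at most~$\eta$.
\end{cl}

\begin{proof}
The expected defect is continuous, convex in $(c,y)$ and linear in $\mu$, and both arguments range over compact convex sets. By the minimax theorem it suffices to find $c$ and $y$ for one given~$\mu$.

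Let $N$ be large in terms of $\eta$, and take $M_0$ from Claim~\ref{cl:sample} for $q=(r+1)N$ and $\eta/2$. Sample $N$ independent \emph{rows}, each distributed as $(\Gamma,T_1,\dots,T_r)$. If the list of all $q$ gadgets is coverable, give it the unique pricings of defect $0$ with least Euclidean norm. Otherwise give every gadget its constant pricing. This rule commutes with permutations of the list.

Let $\xi_0,\dots,\xi_r$ be the pricings of the entries of the first row, and let $\xi_i'$ be the conditional expectation of $\xi_i$ given that row. By Jensen's inequality, the first row priced by $\xi'_0,\dots,\xi'_r$ has expected defect at most $\eta/2$.

Define $y_\Gamma$ as the conditional expectation of $\xi_0$ given that entry $0$ of the first row is~$\Gamma$. (If $\mu(\Gamma)=0$, take any pricing.) Define $c$ on a unit $T$ as the conditional expectation of $\xi_i$ given that entry $i$ of the first row is~$T$. By symmetry, this does not depend on $i\ge1$.

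Fix $i$ and condition on entry $i$ of the first row. Deleting entry $i$ from every row leaves $N$ independent, identically distributed blocks, and $\xi_i$ is symmetric in these blocks. Take one coordinate of~$\xi_i$. Its centred conditional expectations given the individual blocks are orthogonal and have equal variances. These variances add up to at most the variance of the coordinate, which is $O(1)$. So each of them is $O(1/N)$. Hence the expected distance between $\xi_i'$ and the corresponding pricing $y_\Gamma$ or $c$ is $O(N^{-1/2})$. For large $N$ this changes the expected defect by at most $\eta/2$.
\end{proof}

Apply Claim~\ref{cl:minimax} with $\eta$ sufficiently small in terms of $\eps$ and~$H$. A unit drawn from $\pi$ contains a given vertex of $Z$ with probability at least $1/(2hk)$, and any other given vertex with probability at least $1/(2n)$. Moreover, a unit has at most $h$ vertices. Below, implicit constants depend only on~$H$.

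To prove (ii), take $\mu=\pi$. Let $R$ be the set of rich $v\in Z$ with $c(v)<(1-\eps)/\ell_r$. If $T_1$ meets $R$, the defect exceeds $\eps/\ell_r$. Hence $|R|=O(\eta k/\eps)$, which is at most $\eps k$. Now consider the $r$-cliques of weight less than $1-\eps$ which avoid~$R$.
\begin{itemize}
\item If $T_1\times\dots\times T_r$ contains such a clique, the defect exceeds $\eps$. So at most $O(\eta k^2n^{r-2}/\eps)$ of them have two or more vertices in~$Z$.
\item If such a clique has exactly one vertex in $Z$, this vertex is not rich. So there are at most $r\cdot hk\cdot\eps_1kn^{r-2}=\eps k^2n^{r-2}/4$ cliques of this kind.
\item Since $G[W]$ is $H$-free, Lemma~\ref{lem:box} shows that $W$ contains $O(n^{r-3\theta})=o(k^2n^{r-2})$ $r$-cliques.
\end{itemize}
This proves~(ii).

Call a gadget $\Gamma=(X,Y)$ \emph{profitable} if $e(Y)$ exceeds its price by more than~$\eps$. In that case some $v\in Y$ has $e(v)>y_\Gamma(v)+\eps/h^3$. If $v$ is rich, then every list containing $\Gamma$ has defect at least $\eps/h^3$, because $e(v)\le1/\ell_r$. If $v$ is not rich, then at least $\eps kn^{r-2}/2$ of the cliques in the definition of $e(v)$ have another vertex in~$Z$. So with probability $\Omega(\eps)$ the list $(\Gamma,T_1,\dots,T_r)$ has defect at least $\eps/h^3$. In both cases the expected defect given $\Gamma$ is $\Omega(\eps^2)$, which exceeds~$\eta$.

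The uniform distribution on $M_0n/k$ or more disjoint gadgets is $M_0$-spread. So a maximal family of disjoint profitable gadgets has fewer than $M_0n/k$ members. The union $X_0$ of their closed sets satisfies~(iii), the case $Y=\emptyset$ being trivial.\qed

\section{Proof of Theorem~\ref{thm:clique}}

In this section tiles are copies of $K_r$, and cliques are unordered. We prove the following statement for all integers $k,s\ge0$, by induction on $k+s$.
\begin{quote}
$P(k,s)$: If $G$ has at least $rk+(r-1)s$ vertices, and at least $rk+(r-2)s$ of them satisfy $|\nn(v)|\le k+s$, then $G$ has $k$ disjoint tiles.
\end{quote}
The theorem is the case $s=\max\{D-k,0\}$. For $k=0$ there is nothing to prove, and $P(k,0)$ follows from the Hajnal--Szemer\'edi theorem. So let $k,s\ge1$, and let $G$ be a counterexample. We may assume that $n=rk+(r-1)s$. Fix a set $L$ of $n-s$ vertices with $|\nn(v)|\le k+s$.

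A \emph{configuration} is a maximum tiling together with a clique $Q$ of uncovered vertices, chosen so that $|Q|$ is as large as possible among all such pairs. Its \emph{classes} are the tiles and~$Q$. A vertex \emph{fits} a class if it is adjacent to all vertices of that class. Following~\cite{KK}, draw an arc from one class to another if some vertex of the first fits the second. We can then \emph{shift} along a directed path, moving one vertex along each arc.

Let $\mathcal A$ consist of $Q$ and all tiles having a path to $Q$. Put $a:=|\mathcal A|\le k$, let $A$ be the union of these classes, and let $B:=V\setminus A$. No vertex of $B$ fits a class of~$\mathcal A$. For covered vertices this holds by definition, and for uncovered ones a shift would enlarge~$Q$.

\begin{cl}\label{cl:conf}
In every configuration there are $k-1$ tiles, $|Q|=r-1$ and $A\subseteq L$. For each $y\in B$, the graph $G[B-y]$ has $k-a$ disjoint tiles. Moreover, $G[B]$ contains $k-a$ tiles and a clique $Q'$ of size $r-1$, all disjoint.
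\end{cl}

\begin{proof}
Each vertex of $B\cap L$ has at most $k+s-a$ non-neighbours in~$B$. Also
\[
|B|\ge r(k-a)+(r-1)s+1\qquad\text{and}\qquad|B\cap L|\ge r(k-a)+(r-2)s+1.
\]
So $P(k-a,s)$ applies to $G[B-y]$. Hence $\nu(G)=k-1$, and $G[B]$ has no $k-a+1$ disjoint tiles. After we add a new vertex joined to all of $B$, the statement $P(k-a+1,s-1)$ applies. This yields $Q'$, and thus $|Q|=r-1$. If $A\not\subseteq L$, then $|B\cap L|\ge r(k-a)+(r-2)s+2$. In that case $P(k-a+1,s-1)$ applies to $G[B]$ itself, a contradiction.
\end{proof}

Let $\mathcal C$ be a family of $p$ classes of some configuration. Suppose that it includes the clique $Q$ and that each member has a path to $Q$ within~$\mathcal C$. By Claim~\ref{cl:conf}, its union $C$ lies in~$L$. Put $b:=k+s-p$. We use three notions.
\begin{itemize}
\item A vertex $y\notin C$ is \emph{free} if $G-C-y$ has $k-p$ disjoint tiles. Let $\phi$ be the number of free vertices.
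\item A tile $W\in\mathcal C$ is \emph{terminal} if every other class of $\mathcal C$ has a path to $Q$ in $\mathcal C-W$. Let $t$ be the number of terminal tiles.
\item A vertex of $C$ is \emph{movable} if it fits another class of~$\mathcal C$.
\end{itemize}

\begin{cl}\label{cl:free}
If $\phi>(r-1)b$, then every terminal tile has at least two movable vertices. If $t\le b$, then $\phi\le(r-1)b+t$.
\end{cl}

\begin{proof}
A vertex of $C$ which fits $i$ other classes of $\mathcal C$ has at most $b+i$ non-neighbours outside~$C$. If $p=1$, every free vertex has a non-neighbour in $Q$, so $\phi\le(r-1)b$. Assume that $p\ge2$.

Let $W$ be a terminal tile, and let $q\ge1$ be the number of its movable vertices. If $w\in W$ is movable, then every free vertex $y$ has a non-neighbour in $W-w$. Indeed, otherwise we could replace $w$ by $y$ and shift $w$ along a path to $Q$ avoiding $W$, obtaining $k$ tiles in all. If $q=1$, this gives $\phi\le(r-1)b$, which proves the first assertion.

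As in~\cite{KK}, some terminal tile has at most $t$ out-neighbours in~$\mathcal C$. This is clear if all tiles are terminal. Otherwise choose a non-terminal tile $U$ for which the set $\mathcal D$ of tiles cut off from $Q$ by $U$ is minimal. By minimality, all members of $\mathcal D$ are terminal, and their out-neighbours in $\mathcal C$ lie in $\mathcal D\cup\{U\}$.

Take such a tile as $W$. We may assume that $q\ge2$. Every free vertex has a non-movable non-neighbour in $W$ or two movable ones. So for $t\le b$ we get
\[
\phi\le(r-q)b+q(b+t)/2\le(r-1)b+t.\qedhere
\]
\end{proof}

First take $\mathcal C=\mathcal A$, so that $b=k+s-a$. By Claim~\ref{cl:conf}, $\phi=|B|=(r-1)b+(k-a)+1$. By Claim~\ref{cl:free}, every terminal tile of $\mathcal A$ has at least two movable vertices, and the number $t$ of these tiles satisfies $k-a<t\le a-1$.

Now consider the second configuration formed by the tiles of $\mathcal A$, the $k-a$ tiles in $B$ given by Claim~\ref{cl:conf}, and the clique~$Q'$. Let $\mathcal C$ consist of $Q'$ and those tiles in $B$ which have a path to~$Q'$. These paths stay in $\mathcal C$, since no vertex of $B$ fits a tile of~$\mathcal A$. Denote the parameters of $\mathcal C$ by $p,b',t',\phi'$. As $p\le k-a+1$,
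\[
t'\le p-1\le k-a<t\le a-1\le k-p\le b'.
\]
So Claim~\ref{cl:free} gives $\phi'\le(r-1)b'+t'$.

On the other hand, Claim~\ref{cl:conf} for the second configuration shows that every vertex of $B\setminus C$ is free for~$\mathcal C$. A vertex $y\in A$ is free for $\mathcal C$ whenever $G[A-y]$ has $a-1$ disjoint tiles. This holds for all $y\in Q$. Shifting from a tile of $\mathcal A$ to $Q$ shows that it holds for all vertices of that tile except the one which moves. In a terminal tile it holds for every vertex, since two different vertices can move. So at most $a-1-t$ vertices outside $C$ are not free. As $n-|C|=(r-1)b'+(k-p)+1$, we get
\[
\phi'\ge(r-1)b'+(k-p)+1-(a-1-t)>(r-1)b'+t'.
\]
This contradiction completes the proof.\qed

\section{Proof of Theorem~\ref{thm:all}}

The upper bound was proved in Section~\ref{sec:intro}. For the lower bound, let $n$ be large, let $G$ have a set $L$ of $m$ vertices of degree at least $\delta$, and put $\beta:=\theta/(4h^2)$, $\eta:=n^{-\beta}$ and $p:=n^{3/2-h}$.

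Let $T$ range over the vertex sets of copies of~$H$. Let $k^*$ be the maximum of $\sum_Tf(T)$ subject to $0\le f(T)\le p$ and $\sum_{T\ni v}f(T)\le1$ for all~$v$. Take an optimal $f$ and keep each $T$ independently with probability $f(T)/p$. By Chernoff's bound, we obtain a hypergraph with at least $(k^*-\eta n)/p$ edges and degrees at most $\Delta:=(1+\eta)/p$. Its codegrees are at most $n^{h-2}\le\Delta^{1-1/(2h)}$. Lemma~\ref{lem:MR} therefore gives $\nu(G)\ge k^*-O(\eta n)$.

It remains to bound $k^*$. By LP-duality there is $c:V\to[0,1]$ with
\[
c(V)+p\sum_T\max\{1-c(T),0\}=k^*\le n.
\]
So at most $n^{h-1/2+\beta}$ sets $T$ have $c(T)<1-\eta$. Let $\varrho$ be the density in $V^r$ of the $r$-cliques of weight less than $1-\eta$. If a product of disjoint sets of sizes $\ell_1,\dots,\ell_r$ consists of such cliques, then by averaging their union $T$ has $c(T)<1-\eta$. Thus Lemma~\ref{lem:box} gives $\varrho^{\ell_1^r}=O(n^{-1/2+\beta})$, and so $\varrho\le n^{-\theta}$.

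Sample $N:=\lceil\eta^{-3}\rceil$ independent uniform vertices. With high probability they are distinct and span no $r$-clique of weight less than $1-\eta$, since $N^r\varrho\to0$. By Hoeffding's inequality, with high probability the sample also has the following properties:
\begin{itemize}
\item it contains at least $(m/n-\eta)N$ vertices of $L$;
\item each of these has at most $(D/n+\eta)N$ non-neighbours in the sample;
\item its total $c$-value is at most $(k^*/n+\eta)N$.
\end{itemize}
Apply Proposition~\ref{prop:frac} to the sample and the function $c/(1-\eta)$. We get $k^*/n\ge\kappa/n-O(\eta)$, as required.\qed

\section{Proof of Proposition~\ref{prop:frac}}

Order $V$ by increasing $c$, and put $\rho(f):=n-k\lambda_f$, an increasing function of~$f$. It suffices to find a random clique $K$ of size $r$ such that
\begin{equation}\label{eq:goal}
\Ex\,\rho(|K\cap X|)\ge|X|\quad\text{for every initial segment $X$ of $V$.}
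\end{equation}
Indeed, let $X_z:=\{v:c(v)\le z\}$. Listed in increasing order, $K$ has weight $\int_0^\infty\lambda_{|K\cap X_z|}\,dz\ge1$. So~\eqref{eq:goal} gives $c(V)=\int_0^\infty(n-|X_z|)\,dz\ge k$.

If $m<\delta$, decrease $m$ until $m=jD+k\lambda_{j+1}$ for some $j\le r-2$. Then $\zeta:=\delta-m\ge k\ell_r$.

Let $L$ be a set of exactly $m$ vertices of degree at least $\delta$, and let $S:=V\setminus L$. We choose a greedy clique, as in~\cite{PS} and in Erd\H os's proof of Tur\'an's theorem~\cite{Erd70}. For as long as possible, let $v_i$ be the first vertex of $L$ adjacent to $v_1,\dots,v_{i-1}$. As $m>(r-2)D$, this gives at least $r-1$ vertices. As $n>(r-1)D$, the vertices $v_1,\dots,v_{r-1}$ have a common neighbour in $V$; let $u_0$ be the first one. Put $K_0:=\{v_1,\dots,v_{r-1},u_0\}$.

Given $X$, let $v_1,\dots,v_j$ be the greedy vertices in $X$, and let $t:=|X\cap L|$. Then
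\begin{equation}\label{eq:cov}
X\cap L\subseteq\bigcup_{i\le j}\nn(v_i),\qquad\text{and}\qquad X\subseteq\bigcup_{i\le r-1}\nn(v_i)\ \text{ if }u_0\notin X.
\end{equation}

If $m\ge\delta$, take $K=K_0$. For $j\le r-2$ we have $|X|\le jD+|S|\le\rho(j)$. For $j\ge r-1$, either $K_0\subseteq X$ or $|X|\le(r-1)D\le\rho(r-1)$. So~\eqref{eq:goal} holds.

Now let $m<\delta$. Then $|S|=D+\zeta$, and $k\le\kappa$ means that
\begin{equation}\label{eq:rho}
\rho(f)\ge(f+1)D\quad(0\le f\le r-2),\qquad\rho(f)\ge fD+\zeta\quad(1\le f\le r-1).
\end{equation}
For $u\in S$, let $a(u)$ be the number of its neighbours among $v_1,\dots,v_j$. Every distribution on $S$ whose atoms are at most $1/D$ satisfies
\begin{equation}\label{eq:avg}
\Ex\,a(u)\ge\sum_{i\le j}\Bigl(1-\frac{|\nn(v_i)\cap S|}D\Bigr)\ge\sum_{i\le j}\frac{|\nn(v_i)\cap L|}D\ge\frac tD\,.
\end{equation}
In particular, if $t>(r-2)D$, then fewer than $D$ vertices $u\in S$ have $a(u)\le r-2$.

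Say that $u\in S$ \emph{finishes at time $i$} if $v_i$ is its $(r-1)$-st neighbour in the greedy clique. The last remark, applied to $X=V$, shows that more than $\zeta$ vertices finish. Let $S'$ consist of $\zeta$ vertices which finish earliest, and let $S'':=S\setminus S'$, so that $|S''|=D$. For $u\in S'$, let $K_u$ consist of $u$ and its first $r-1$ neighbours in the greedy clique.

Let $K$ equal each $K_u$ with probability $1/\max\{D,\zeta\}$, and $K_0$ with the remaining probability. If $K=K_u$, put $a:=a(u)$. If $K=K_0$, put $u:=u_0$ and $a:=j$. Then $f:=|K\cap X|=\min\{a,r-1\}+\mathbf 1[u\in X]$. With $w:=|S'\setminus X|$, we have
\begin{equation}\label{eq:sizeX}
|X|\le t+D+\zeta-w.
\end{equation}

\emph{Case 1: either $\zeta\ge D$, or $j\ge r-2$ and $u_0\in X$.} Here $u\notin X$ with probability at most $w/\zeta$. If $t>(r-2)D$, then always $a\ge r-1$, and so $\Ex\rho(f)\ge n-k\ell_rw/\zeta\ge n-w\ge|X|$.

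Suppose that $t\le(r-2)D$, and put $a':=\min\{a,r-2\}$. By~\eqref{eq:rho}, $\rho(f)\ge(a'+1)D+\zeta\mathbf 1[u\in X]$. In view of~\eqref{eq:sizeX}, it suffices to show that $\Ex a'\ge t/D$. This is clear if always $a\ge r-2$. Otherwise some vertex of $S'$ has not finished by time $j$, so $a(u)\le r-2$ for all $u\in S''$. Take the probability of all outcomes with $a\ge r-2$, including $K_0$, and spread it uniformly over~$S''$. This does not increase $\Ex a'$. The new distribution has atoms at most $1/D$ and satisfies $a'=a$, so~\eqref{eq:avg} applies.

\emph{Case 2: $\zeta<D$ and $j\le r-3$.} Spreading the probability of $K_0$ uniformly over $S''$ does not increase $\Ex a$, so $\Ex a\ge t/D$ by~\eqref{eq:avg}. Since always $f\le r-2$, the bounds~\eqref{eq:rho} and~\eqref{eq:sizeX} give $\Ex\rho(f)\ge D(1+\Ex f)\ge D+t+\zeta-w\ge|X|$.

\emph{Case 3: $\zeta<D$, $j\ge r-2$ and $u_0\notin X$.} Here $|K_0\cap X|\ge r-2$. A vertex $u\in S'$ lies in at least $r-2-a(u)$ of the sets $\nn(v_1),\dots,\nn(v_{r-1})$, and these sets cover $X$ by~\eqref{eq:cov}. Counting their elements with multiplicity and using~\eqref{eq:rho}, we obtain
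\[
|X|\le(r-1)D-\sum_{u\in S'}\max\{r-2-|K_u\cap X|,0\}=D\cdot\Ex\bigl(\min\{f,r-2\}+1\bigr)\le\Ex\rho(f).
\]
This proves~\eqref{eq:goal} in all cases.\qed

\section{Final remarks}\label{sec:final}

\paragraph{Both errors in Theorem~\ref{thm:main} have the right order.}
Let $H$ be complete $r$-partite, write $a:=\ell_r$ and $b:=\ell_{r-1}$, and suppose that $a\ge2$. Let $k$ and $n/k$ be large. For $r=2$ consider the following two graphs, padded to order $n$ with isolated vertices.
\begin{itemize}
\item Take $K_{(a+b)k-1}$ and $\Omega(n/k)$ disjoint stars, each with $(a+b)k$ leaves. This graph has $(a+b)k+\Omega(n/k)$ vertices of degree $ak+\Omega(k)$.
\item Take $K_{ak-1,\,2(a+b)k}$ and attach $\Omega(n/k)$ leaves to each vertex of the larger side. This graph has $(a+b)k+\Omega(k)$ vertices of degree $ak+\Omega(n/k)$.
\end{itemize}
Neither graph contains $k$ disjoint copies of $K_{a,b}$. So each error term must be $\Omega(n/k)$, even if the other is a small multiple of~$k$. For $r\ge3$, add $r-2$ independent sets of size $D$, each joined to all vertices outside it. This preserves $D$, $m-(r-2)D$ and $\delta-(r-2)D$, and every copy of $H$ has two whole classes in the original graph. So the same conclusion holds.

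\paragraph{A power of $n$ is needed in Theorem~\ref{thm:all}.}
Let $H=K_{2,2,2}$, $n=8q$, $m=4q$ and $\delta=6q$, so that $\kappa=q$. Let $t:=\lfloor\sqrt q/4\rfloor$ with $q$ large. Take a clique $Y$ of size $4q-t$ and independent sets $I,S_1,S_2$ of sizes $t$, $2q-t$ and $2q+t$. Join $Y$ completely to $I\cup S_1$, and $I$ completely to~$S_2$. Between $Y$ and $S_2$ place a $C_4$-free graph in which every vertex of $Y$ has degree $t+1$. To obtain it, take a prime $p$ with $2\sqrt q\le p\le5\sqrt q$, and use the incidences between non-vertical lines of $\mathbb F_p^2$ and the points in $t+1$ columns. All $4q$ vertices of $Y\cup I$ have degree~$6q$.

Every tile has at most two vertices in $S_1\cup S_2$, and at most two in~$I$. Suppose that a tile meets $I$ and has two vertices in $S_1\cup S_2$. These two form a class inside $S_2$, and another class lies inside $Y$. This gives a forbidden~$C_4$. Hence every tile $T$ satisfies $|T\cap Y|+|T\cap I|/2\ge4$, and so
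\[
t_H(n,m,\delta)\le q-t/8=\kappa-\Omega(\sqrt n).
\]

\paragraph{Open questions.}
We have not optimised $\theta$ or $\beta$. Some polynomial lower bound on $k$ is needed in Theorem~\ref{thm:main}, because there are $K_{3,3}$-free graphs with minimum degree $\Omega(n^{2/3})$~\cite{Bro}. Does $k\ge Cn^{1-1/\ell_r}$ suffice? We also do not know whether $t_{K_r}(n,m,\delta)\ge\lfloor\kappa\rfloor$ when $m<\delta$. Finally, our optimality statements concern complete multipartite graphs. For other graphs $H$, the best value of $m$ may depend on more than the sizes of the colour classes.

\end{document}
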